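\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\step}[1]{\medskip\noindent\underline{\sl Step #1:}\ }

\title{An analytical proof of the linear stability of scalarized charged black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the nodeless scalarized black holes of the Einstein--Maxwell--scalar equations have no growing modes, of any angular momentum, when the logarithm of the coupling function is an increasing concave function of $\phi^2$. This covers the exponential, hyperbolic and quadratic couplings for all values of the parameters. The proof is based on a reduction of the linearized system to one-dimensional Hardy-type inequalities, which holds for every coupling.
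\end{abstract}

\section{Introduction and main results}

The Reissner--Nordstr\"om black hole is a linearly stable solution of the Einstein--Maxwell equations \cite{Mo2}. It may lose this property when the Maxwell field is coupled to a scalar field through the action
\begin{equation}\label{action}
\frac12\int\Big(R-2\,\partial_\mu\phi\,\partial^\mu\phi-f(\phi)\,F_{\mu\nu}F^{\mu\nu}\Big)\sqrt{-g}\;d^4x\,,
\end{equation}
where $f$ is smooth and positive. If $f=1+\alpha\phi^2+\cdots$ with $\alpha>1/4$, a sufficiently charged black hole is unstable, and static solutions with $\phi\not\equiv0$ bifurcate from the Reissner--Nordstr\"om family. This is the {\sl spontaneous scalarization\/} found by Herdeiro, Radu, Sanchis-Gual and Font \cite{HRSF}. The spherical solutions for which $\phi$ has no zero are expected to be stable, and to be the end states of the instability. The standard couplings \cite{HRSF,FHPRS} are
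\begin{equation}\label{couplings}
f=e^{\alpha\phi^2}\,,\qquad f=\cosh\big(\sqrt{2\alpha}\,\phi\big)\,,\qquad f=1+\alpha\phi^2\,.
\end{equation}

These black holes are not known in closed form, and the evidence for their stability is numerical. For spherical perturbations, the potential of the associated Schr\"odinger operator was computed on sample solutions in \cite{HRSF,FHPRS}. It is not always positive, and it is asked in \cite{FHPRS} whether stability can nevertheless be established. Myung and Zou \cite{MZ} computed quasinormal modes of low degree for the exponential coupling and found no instability. For the coupling $1+\alpha\phi^4$, similar computations show a stable and an unstable branch \cite{B1,B2}.

On the analytical side, Jansen, Rostworowski and Rutkowski \cite{JRR} derived master equations for a general coupling, and Gannouji and Rodr\'{\i}guez Baez \cite{GB} settled the odd-parity sector. The difficulty lies in the even-parity sector, where gravitational, electromagnetic and scalar waves are all coupled. Spherical perturbations alone need not decide the question: in scalar--Gauss--Bonnet theories, radially stable scalarized black holes can have angular instabilities \cite{B3}.

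In the harmonic radial coordinate $z\in(-\infty,0)$ (see for instance \cite{FGK}), a non-extremal static spherical black hole with electric charge $Q\ne0$ has the metric
\[
g=-e^{2\nu}dt^2+e^{-2\nu}\big(\varrho^4dz^2+\varrho^2d\Omega^2\big)\,,\qquad \varrho=\frac{\kappa}{\sinh(\kappa|z|)}\,,\quad\kappa>0\,,
\]
and the field equations are
\begin{equation}\label{bg}
\nu''=P\,,\qquad\phi''=-\eta\,P\,,\qquad\nu'^2+\phi'^2=P+\kappa^2\,,
\qquad\text{with}\quad P=\frac{Q^2e^{2\nu}}{f(\phi)}\,,\quad\eta=\frac{f_\phi}{2f}\,.
\end{equation}
Primes denote $z$-derivatives, and subscripts $\phi$ and $t$ denote the other derivatives. Spatial infinity is at $z=0$, where $\nu$ and $\phi$ are smooth and vanish. The horizon is at $z=-\infty$, where $\nu-\kappa z$ and $\phi$ are smooth functions of $e^{2\kappa z}$. The black hole is {\sl nodeless\/} if $\phi\neq0$ on $[-\infty,0)$.

Solutions of the linearized equations split according to their parity and to the degree $\ell$ of a spherical harmonic. As usual, we discard those which change the mass, the charges or the angular momentum. This is no restriction for growing modes, since these quantities are conserved. We say that the black hole is {\sl stable in degree $\ell$\/} if the following two properties hold in both parities.
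\begin{itemize}
\item[(S1)] There are gauge invariant master variables $q$, vanishing only for pure gauge perturbations, which solve $q_{tt}+Lq=0$ with $L$ a nonnegative self-adjoint operator.
\item[(S2)] Every solution proportional to $e^{\sigma t}$ with $\operatorname{Re}\sigma>0$, which is smooth up to the future horizon and rapidly decreasing at spatial infinity with all its derivatives, is pure gauge.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{T1}
Assume that $f$ is even and that
\begin{equation}\label{hyp}
\frac{\eta(\phi)}{\phi}=\frac{d\log f}{d(\phi^2)}\quad\text{is positive and nonincreasing on }(0,+\infty)\,.
\end{equation}
Then every nodeless black hole is stable in all degrees $\ell\ge0$.
\end{theorem}

For the couplings \eqref{couplings}, $\eta/\phi$ is respectively $\alpha$, $\sqrt{\alpha/2}\,\tanh(\sqrt{2\alpha}\,\phi)/\phi$ and $\alpha/(1+\alpha\phi^2)$. Hence we get

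\begin{corollary}
For each of the couplings \eqref{couplings} and any $\alpha>0$, all nodeless black holes are stable in all degrees.
\end{corollary}

There is no restriction on the size of $\phi$ or on the ratio of charge to mass, which may exceed $1$. The statement is linear: we prove neither decay nor nonlinear stability. Condition \eqref{hyp} excludes $1+\alpha\phi^4$, for which the conclusion fails according to \cite{B1}. It also excludes the singular coupling $(1-\alpha\phi^2)^{-1}$ of \cite{FHPRS}, about which we make no claim.

Theorem \ref{T1} is deduced from a criterion which needs no assumption on the coupling or on the zeros of $\phi$. Let
\[
v=\nu'-\kappa\,,\qquad D=\nu'^2-\kappa^2=P-\phi'^2\,,\qquad\Lambda=\ell(\ell+1)\,,\qquad\lambda=\Lambda\varrho^2\,.
\]
Both $v$ and $D$ are positive. With integrals taken over $(-\infty,0)$, define
\begin{align*}
I_0(\psi)&=\int\Big[\psi'^2+\Big(2\big(\eta+\phi'/v\big)^2-\eta_\phi\Big)P\,\psi^2\Big]dz\,,\\
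I_\ell(\psi)&=\int\frac DP\,\Big[\psi'^2+\big(\lambda-\eta_\phi P\big)\psi^2\Big]dz\,,\qquad\ell\ge1\,.
\end{align*}

\begin{theorem}\label{T3}
Let $f$ be any smooth positive function, and consider any black hole as above. If $I_\ell(\psi)\ge0$ for all $\psi\in C_0^\infty(-\infty,0)$, then it is stable in degree $\ell$.
\end{theorem}

For instance, if $r=\varrho\,e^{-\nu}$ is the area radius, a black hole is stable in degree $\ell\geq 1$ as soon as $(\log f)_{\phi\phi}\,Q^2/(fr^2)\le2\Lambda$ in its exterior.

We use the variational approach of Moncrief \cite{Mo1,Mo2}; see \cite{HW} for its general form. The main step is a conformal change which turns any solution of the linearized constraint into one for the Schwarzschild metric with the same $\kappa$. Such changes are familiar from the positive mass theorem \cite{SY}. The energy then splits into a Schwarzschild energy, some squares and $I_\ell$. The positivity of $I_\ell$ comes from Jacobi's ground state substitution, known in this field as $S$-deformation \cite{IK}, and from an {\sl a priori\/} bound on $\phi'$.

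Section \ref{S2} shows that Theorem \ref{T3} implies Theorem \ref{T1}, and Section \ref{S3} contains the proof of Theorem \ref{T3}. Three appendices deal with the static solutions, the master variables and the odd-parity sector.

\section{Proof of Theorem \ref{T1}}\label{S2}

Throughout the paper we write
\[
V=\nu'\,,\qquad H=\frac{\varrho'}\varrho\,,\qquad k=H-\kappa\,,\qquad K=H-V=\frac{r'}r\,,\qquad T=H-2V\,,
\]
so that $H'=\varrho^2=H^2-\kappa^2$, $v'=P$ and $D=v(v+2\kappa)$.

In this section the black hole is nodeless and \eqref{hyp} holds. We may assume that $\phi>0$. Set
\[
p=-\phi'\,,\qquad s=\frac p\phi\,,\qquad e=\eta\,p\,,\qquad\omega=\frac\eta\phi\,.
\]
Since $p'=\eta P>0$ and $p(-\infty)=0$, the function $p$ is positive and increasing. By \eqref{hyp}, $\omega$ is a nondecreasing function of $z$ and $\eta_\phi\le\omega$. Moreover $s'=s^2+\omega P$.

\begin{lemma}\label{L4}
On $(-\infty,0)$ we have $e\,s\le\frac89\,\varrho^2$.
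\end{lemma}

\begin{proof}
Let $\theta=\eta v/p$. From $(p-\eta v)'=\eta_\phi\,p\,v$ and $2\kappa v\le v'$, we get
\[
2\kappa\,(p-\eta v)\le\int_{-\infty}^z\omega\,p\,v'\,dz\le\omega\,p\,v\,.
\]
As $\omega v=\theta s$, this means that $2\kappa(1-\theta)\le\theta s$. Therefore
\[
2\kappa\theta\ge\frac{4\kappa^2}{2\kappa+s}\ge\kappa-\frac s8\,,
\qquad
\frac{p'}p=e+\theta\,(v+2\kappa)\ge e+\kappa-\frac s8\,.
\]
Now $s'/s=p'/p+s$ and $e'/e\ge p'/p-s$. Hence $F=2s+e$ satisfies
\[
F'\ge\kappa F+\tfrac74\,s^2+\tfrac78\,se+e^2\ge\kappa F+\tfrac38\,F^2\,,
\]
because $\frac14s^2-\frac58se+\frac58e^2\ge0$. Thus $\frac38F$ is a supersolution of $x'=x(x+\kappa)$, while $\varrho$ is a subsolution, since $H\le\varrho+\kappa$.

If we had $\frac38F(z_0)>\varrho(z_0)$, then for some small $\delta>0$ we would have $\frac38F(z)\ge\varrho(z+\delta)$ at $z=z_0$, and so for all $z\in[z_0,-\delta)$. This is impossible, as $F(-\delta)$ is finite. We conclude that $8es\le F^2\le\frac{64}9\varrho^2$.
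\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For any smooth positive weight $W$ and any $\psi\in C_0^\infty(-\infty,0)$, an integration by parts gives
\[
\int W\big(\psi'^2-\eta_\phi P\psi^2\big)\,dz=\int W\Big[(\psi'+s\psi)^2+\Big((\omega-\eta_\phi)P+s\,\frac{W'}W\Big)\psi^2\Big]dz\,.
\]
The choice $W=1$ shows that $I_0\ge0$. For $\ell\ge1$ take $W=D/P$. Then
\[
\frac{W'}W=2V\,\frac PD-2V-2e\ge-2e\,,
\]
and Lemma \ref{L4} yields the Hardy-type inequality
\[
I_\ell(\psi)\ge\Big(\Lambda-\frac{16}9\Big)\int\frac DP\,\varrho^2\psi^2\,dz\,.
\]
Since $\Lambda\ge2$, Theorem \ref{T3} applies in every degree.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S3}

From now on the coupling and the black hole are arbitrary. We shall use that $v/k$ is bounded above and below by constants in $(0,1)$ near the horizon, and that $0<v<k$ everywhere (see Appendix A).

\subsection{The second variation of the action}

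The two-form $G=f\,{*F}$ solves the equations of \eqref{action} with $f$ replaced by $1/f$, and the same holds at the linearized level. We work with $G$. With a suitable orientation, its background value is $Q\,\mathrm{vol}$, where $\mathrm{vol}$ is the area form of the unit sphere. The odd sector is treated in Appendix C.

Let $Y$ be a real spherical harmonic of degree $\ell$ with $\int Y^2=1$. In the Regge--Wheeler gauge \cite{RW}, an even perturbation is the linear part of
\begin{gather}
-e^{2\nu+2nY}dt^2+e^{-2\nu+2aY}\varrho^4\,(dz+\beta Y\,dt)^2+e^{2bY}r^2d\Omega^2\,,\label{RW}\\
\phi+\varphi Y\,,\qquad Q\,\mathrm{vol}-\frac Q\Lambda\,d\big(\epsilon\,{*dY}\big)\,,\notag
\end{gather}
where $n,a,b,\beta,\varphi,\epsilon$ depend on $(t,z)$. For $\ell=0$, all terms containing $\epsilon$ are to be omitted. A solution of the linearized equations is a critical point of the quadratic part of the action, in particular under compactly supported variations of these functions.

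In the $3+1$ decomposition, this quadratic part is $\iint(r^4\K-\U)\,dz\,dt$. The second fundamental form of the time slices and the time derivatives of the matter fields contribute
\begin{equation}\label{K}
\K=-2\big(a_t-\beta'-(V+2K)\beta\big)(b_t-K\beta)-(b_t-K\beta)^2+\frac\lambda4\beta^2+(\varphi_t-\phi'\beta)^2+\frac P\lambda\,\epsilon_t^2\,.
\end{equation}
To compute $\U$, regard $P$ as a function of $X=(\nu,\phi)$, so that $X''=\frac12\nabla P$, and set
\[
Z=(n,\varphi)\,,\quad\bar a=a+n\,,\quad\bar b=b+n\,,\quad\vartheta=\bar a-2\bar b\,,\quad\tau=\vartheta+\epsilon\,,\quad w=\epsilon'/\lambda\,.
\]
Let $\mathsf A=2\log\varrho+\bar aY$, $\mathsf B=\log\varrho+\bar bY$ and $\mathsf X=X+ZY$, and let $\nabla_{\!S}$ be the gradient on the unit sphere. Up to a divergence and to cubic terms, the remaining part of the Lagrangian density, with its sign reversed, is
\[
-e^{\mathsf A}\big(1+\nabla_{\!S}\mathsf A\cdot\nabla_{\!S}\mathsf B-|\nabla_{\!S}\mathsf X|^2\big)+e^{2\mathsf B-\mathsf A}\big(|\mathsf X'|^2-\mathsf B'^2\big)+e^{\mathsf A-2\mathsf B}P(\mathsf X)(1+\epsilon Y)^2+\frac{P\epsilon'^2|\nabla_{\!S}Y|^2}{\Lambda^2\varrho^2}\,.
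\]
By \eqref{bg}, its quadratic part, integrated over the sphere, is
\begin{multline*}
-\tfrac12\varrho^2(\bar a^2+\vartheta^2)-\lambda\bar a\bar b-\bar b'^2+2H\vartheta\bar b'+|Z'|^2+\lambda|Z|^2+\tfrac12\nabla^2P(Z,Z)\\
-2\vartheta\,(X'\!\cdot Z'-X''\!\cdot Z)+P\tau^2+4\epsilon\,X''\!\cdot Z+\lambda Pw^2\,.
\end{multline*}
After subtracting $(2\epsilon X'\!\cdot Z-2H\bar b^2)'$, we may take
\begin{equation}\label{U}
\U=\Gamma(\bar a,\bar b)+J(\tau,Z)-\kappa^2\tau^2+\lambda\big(|Z|^2-2w\,X'\!\cdot Z+Pw^2\big)\,,
\end{equation}
where
\begin{align*}
\Gamma(a,b)&=-\varrho^2a^2+(2\varrho^2-\lambda)\,ab-b'^2+2Hab'\,,\\
J(\tau,Z)&=|Z'|^2+\tfrac12\nabla^2P(Z,Z)-2\tau\,(X'\!\cdot Z'-X''\!\cdot Z)+|X'|^2\tau^2\,.
\end{align*}

The function $n$ is a Lagrange multiplier. Indeed, with
\[
\mu=b'+Tb-Ka+\phi'\varphi\,,\qquad\CC=2\mu'+2P\epsilon-\lambda(a+b)\,,
\]
an expansion of \eqref{U} in powers of $n$ gives
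\begin{equation}\label{mult}
\U=\U|_{n=0}+n\,\CC+\Big((H+V)\,n^2+2n\,(Hb+\phi'\varphi-\mu-V\epsilon)\Big)'\,.
\end{equation}
We call $(a,b,\varphi,\epsilon)$ {\sl admissible\/} if these functions of $z$ are smooth and compactly supported, and satisfy the constraint $\CC=0$. For $\ell=0$ this amounts to $\mu=0$.

Let $r_*$ be the tortoise coordinate, $dr_*=r^2dz$, which ranges over $\mathbb R$. The next result is proved in Appendix B. Master equations for this system were first obtained, in another form, in \cite{JRR}.

\begin{proposition}\label{P5}
In each degree, even perturbations have gauge invariant master variables $q$, vanishing only for pure gauge, which solve $q_{tt}+Lq=0$. The differential operator $L$ has principal part $-\partial_{r_*}^2$ and is symmetric in a weighted space $L^2$. For $q\in C_0^\infty$, we have $(q,Lq)=\int\U|_{n=0}\,dz$ for some admissible $(a,b,\varphi,\epsilon)$. For a mode as in {\rm(S2)}, $q$ belongs to $L^2$.
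\end{proposition}

\subsection{Comparison with the Schwarzschild metric}

\begin{proposition}\label{P6}
For any admissible $(a,b,\varphi,\epsilon)$, there is a smooth function $\psi$ such that
\[
\int\U|_{n=0}\,dz\ge I_\ell(\psi)\,.
\]
It satisfies $\psi,\psi'=O(e^{\kappa z})$ at $-\infty$, and $\psi=O(z^2)$, $\psi'=O(z)$ at $0$.
\end{proposition}

The proof is in four steps.

\step1 {\sl Splitting of the energy.} Let $\xi$ be any smooth function. We choose $n=V\xi$ and set
\[
\psi=\varphi-\phi'\xi\,,\qquad\tau_1=\tau-\xi'\,,\qquad w_1=w-\xi\,,
\]
so that $Z=\xi X'+(0,\psi)$. Since $X'''=\frac12\nabla^2P\,X'$,
\[
J(\tau,Z)=J\big(\tau_1,(0,\psi)\big)+\big(X'\!\cdot X''\xi^2+2\phi''\psi\,\xi\big)'\,.
\]
Using $|X'|^2=P+\kappa^2$ and $\frac12P_{\phi\phi}=(2\eta^2-\eta_\phi)P$, we obtain
\begin{equation}\label{split}
\U=\mathcal S+\mathcal M+\big(X'\!\cdot X''\xi^2+2\phi''\psi\,\xi-2\kappa^2\epsilon\,\xi\big)'\,,
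\end{equation}
where
\begin{align*}
\mathcal S&=\Gamma(\bar a,\bar b)+\kappa^2\big(\xi'^2-2\vartheta\xi'+\lambda\xi^2\big)\,,\\
\mathcal M&=\psi'^2+(2\eta^2-\eta_\phi)P\psi^2-2\tau_1(\phi'\psi'-\phi''\psi)+P\tau_1^2+\lambda\big(\psi^2-2w_1\phi'\psi+Pw_1^2\big)\,.
\end{align*}
The key observation is that $\mathcal S$ is the expression \eqref{U} for the Schwarzschild solution $V=\kappa$, $P=\phi=0$, with multiplier $\kappa\xi$ and conformally changed data
\[
\hat a=a+u\,,\qquad\hat b=b+u\,,\qquad u=v\,\xi\,.
\]
Let $\hat\mu=\hat b'+(k-\kappa)\hat b-k\hat a$ and $\hat\CC=2\hat\mu'-\lambda(\hat a+\hat b)$. Formula \eqref{mult}, applied to that solution, reads
\begin{equation}\label{multS}
\mathcal S=\Gamma(\hat a,\hat b)+\kappa\xi\,\hat\CC+\Big((H+\kappa)\kappa^2\xi^2+2\kappa\xi\,(H\hat b-\hat\mu)\Big)'\,.
\end{equation}

\step2 {\sl Choice of the conformal factor.} We choose $u$ such that $\hat\CC=0$. Note that $\hat\mu-(u'-\kappa u)$ is compactly supported and independent of $u$.

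If $\ell=0$, we take the solution of $\hat\mu=0$ which vanishes near $z=0$. It is a multiple of $e^{\kappa z}$ near $-\infty$.

If $\ell\ge1$, we have to solve $u''-\kappa u'-\lambda u=S$ with $S\in C_0^\infty$. The homogeneous equation has a solution $u_-=e^{\kappa z}(1+O(e^{2\kappa z}))$ near $-\infty$, and a solution $u_+\sim|z|^{\ell+1}$ near $0$. As $(e^{-\kappa z}u_-')'=\lambda e^{-\kappa z}u_-$, the function $u_-$ is positive and increasing, so $u_-$ and $u_+$ are independent. We take the solution which is a multiple of $u_-$ near $-\infty$ and of $u_+$ near $0$.

In both cases $\hat\mu=O(e^{3\kappa z})$ at $-\infty$. Since $v$ is comparable to $e^{2\kappa z}$ there and $\phi'=O(e^{2\kappa z})$, the function $\psi$ behaves as stated. From \eqref{mult}, \eqref{split} and \eqref{multS}, we get
\[
\U|_{n=0}=\Gamma(\hat a,\hat b)+\mathcal M+\mathcal B'\,,
\]
where, outside the support of the data,
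\[
\mathcal B=-\kappa^2\,\frac{u^2}v-Hu^2+\big(V\phi'^2-\phi'\phi''\big)\xi^2-2\kappa\,\xi\hat\mu\,.
\]
All these terms tend to $0$ at $z=0$, and all but the first do so at $-\infty$. Hence
\begin{equation}\label{step2}
\int\U|_{n=0}\,dz=\int\Gamma(\hat a,\hat b)\,dz+\int\mathcal M\,dz+\kappa^2\lim_{z\to-\infty}\frac{u^2}v\,.
\end{equation}

\step3 {\sl The Schwarzschild energy.} We claim that
\begin{equation}\label{step3}
\int\Gamma(\hat a,\hat b)\,dz\ge-\kappa^2\lim_{z\to-\infty}\frac{u^2}k\,.
\end{equation}
This is a form of the positivity proved in \cite{Mo1}, in which we keep track of the boundary term. Let $\Gamma_0$ denote $\Gamma$ with $\lambda=0$. If $b_0'+(k-\kappa)b_0=k\hat a$, eliminating $\hat a$ shows that
\[
\Gamma_0(\hat a,b_0)=\Big(\big(k+\kappa+\kappa^2/k\big)\,b_0^2\Big)'\,.
\]
For $\ell=0$ we take $b_0=\hat b$, and \eqref{step3} holds with equality. For $\ell\ge1$ we take $b_0=\hat b-d$, where
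\[
d=\frac{e^{2\kappa z}}\varrho\int_{-\infty}^ze^{-2\kappa z}\varrho\,\hat\mu\,dz
\]
solves $d'+(k-\kappa)d=\hat\mu$. Then $d,d'=O(e^{3\kappa z})$ at $-\infty$, while $d=O(z)$ and $d'=O(1)$ at $0$. The constraint $\hat\CC=0$ becomes
\[
\tfrac\lambda2\,(\hat a+\hat b)=d''+(k-\kappa)d'+\varrho^2d\,.
\]
We use it to eliminate $\hat a$, and complete the square. With $E=\varrho^2d+kd'$,
\begin{align*}
\Gamma(\hat a,\hat b)&-\Gamma_0(\hat a,b_0)=2\hat a\,(\varrho^2d+Hd')-2\hat b'd'+d'^2-\lambda\hat a\hat b\\
&=\lambda\hat b^2-4\hat bE+d'^2+\frac4\lambda\,(\varrho^2d+Hd')\big(d''+(k-\kappa)d'+\varrho^2d\big)-(2\hat bd')'\\
&=\lambda\Big(\hat b-\frac{2E}\lambda\Big)^2+\Big(1-\frac2\Lambda\Big)d'^2+\Big(\frac4\Lambda\,dd'+\frac{2H}\lambda\,d'^2-2\hat bd'\Big)'\,.
\end{align*}
The expression in the last bracket vanishes at both ends. The quantity $(k+\kappa+\kappa^2/k)\,b_0^2$ vanishes at $0$ and has the same limit as $\kappa^2u^2/k$ at $-\infty$. Since $\Lambda\ge2$, this proves \eqref{step3}.

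Now $v<k$, so \eqref{step2} and \eqref{step3} imply that $\int\U|_{n=0}\,dz\ge\int\mathcal M\,dz$.

\step4 {\sl The matter energy.} For $\ell\ge1$, we complete the squares in $\tau_1$ and $w_1$. Using $\phi''=-\eta P$, we find
\[
\mathcal M=\frac DP\Big[\psi'^2+(\lambda-\eta_\phi P)\psi^2\Big]+P\Big(\tau_1-\frac{\phi'\psi'-\phi''\psi}P\Big)^2+\lambda P\Big(w_1-\frac{\phi'\psi}P\Big)^2-\big(\eta\,\phi'\psi^2\big)'\,.
\]
For $\ell=0$, the definitions give $\hat\mu-\mu=-v\tau_1-\phi'\psi$. Hence $\tau_1=-\phi'\psi/v$ and
\[
\mathcal M=\psi'^2+\Big(2\big(\eta+\phi'/v\big)^2-\eta_\phi\Big)P\psi^2+\big(\phi'^2\psi^2/v\big)'\,.
\]
The boundary terms vanish, so that $\int\mathcal M\,dz\ge I_\ell(\psi)$ in both cases. This ends the proof of Proposition \ref{P6}.\qed

\subsection{Absence of growing modes}

Assume that $I_\ell\ge0$ on $C_0^\infty$. By truncation, $I_\ell(\psi)\ge0$ for the function $\psi$ of Proposition \ref{P6}. Hence the operator $L$ of Proposition \ref{P5} is nonnegative on $C_0^\infty$. By Appendix C, the same is true in the odd sector.

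Such an operator is essentially self-adjoint, by a standard argument. If $q\in L^2$ and $(L+1)q=0$, then $q$ is smooth, and for any real cut-off function $\chi(r_*)$,
\[
\|\chi q\|^2\le\big(\chi q,(L+1)\chi q\big)=\|(\partial_{r_*}\chi)\,q\|^2\,.
\]
Letting $\chi\to1$ with $\sup|\partial_{r_*}\chi|\to0$ gives $q=0$. This proves (S1).

For a mode as in (S2), $q\in L^2$ solves $Lq=-\sigma^2q$ and $-\sigma^2\notin[0,+\infty)$. Thus $q=0$ and the mode is pure gauge. Theorem \ref{T3} is proved.\qed

\section*{Appendix A: Properties of the static solutions}

Since $V'=P>0$ and $V(-\infty)=\kappa$, we have $v>0$, and $v\,e^{-2\kappa z}$ has a positive limit at $-\infty$. Choose $\delta>0$ such that $H(-\delta)=V(0)$. We have $V'\ge V^2-\kappa^2$ and $H'=H^2-\kappa^2$, so $V(z)\le H(z-\delta)$ for $z\le0$. Together with $k'\ge2\kappa k$, this gives
\[
0<v\le e^{-2\kappa\delta}\,k\,.
\]
In particular $K=k-v>0$. Near the horizon, $v$, $k$, $K$, $D$ and $P$ are all comparable to $\varrho^2$, and $\phi'=O(\varrho^2)$.

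\begin{remark}
Nodeless black holes exist whenever $f$ is even, $f(0)=1$ and $\alpha=f_{\phi\phi}(0)/2>1/4$. Solve \eqref{bg} from $z=-\infty$, with $\kappa$ fixed, $P\sim e^{2\kappa z}$ and $\phi(-\infty)=\phi_h>0$. As $\phi_h\to0$, $\phi/\phi_h$ converges locally to a solution of $x''=-\alpha P_0\,x$, where $P_0=\kappa^2/\sinh^2(\kappa(z_*-z))$ for some $z_*$. This solution oscillates near $z_*$, because $\alpha>1/4$. So $\phi$ has a first zero when $\phi_h$ is small. We translate this zero to $z=0$, and normalize $\nu(0)=0$ by rescaling $Q$.
\end{remark}

\section*{Appendix B: The master variables}

Here we prove Proposition \ref{P5}. The symbol $\simeq$ means equality up to a $z$-derivative. We use
\[
K'=K^2+2KV-\phi'^2\,,\qquad T'=\varrho^2-2P\,,\qquad\lambda'=2H\lambda\,.
\]
An integration by parts in \eqref{K} gives
\begin{equation}\label{K2}
r^4\K\simeq r^4\Big(\frac\lambda4\beta^2-2\beta\mu_t-2a_tb_t-b_t^2+\varphi_t^2+\frac P\lambda\,\epsilon_t^2\Big)\,.
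\end{equation}

\medskip\noindent\underline{Case $\ell\ge2$:} The gauge \eqref{RW} is unique. Varying $n$ and $\beta$ gives $\CC=0$ and $\beta=4\mu_t/\lambda$. Set
\begin{gather*}
y=2\mu/\lambda\,,\qquad h=b-Ky\,,\qquad\Phi=\varphi-\phi'y\,,\qquad\Delta=\lambda-2\varrho^2\,,\\
\DD=\lambda-2KT=\Delta+2D+6KV>0\,.
\end{gather*}
The constraint and the definition of $\mu$ are equivalent to
\begin{equation}\label{solve}
a=y'+2Hy-b+\frac{2P}\lambda\,\epsilon\,,\qquad
\frac\DD2\,y=h'+(K+T)\,h+\phi'\Phi-\frac{2KP}\lambda\,\epsilon\,.
\end{equation}
Thus $h,\Phi,\epsilon$ are free. They determine $a,b,\varphi,\beta$ locally, and compactly supported choices give admissible data. If they vanish, varying $\epsilon$ gives $Pn=0$, so the perturbation is zero. The master variables are
\[
q_0=h/\DD\,,\qquad q_1=\epsilon-2\lambda q_0\,,\qquad q_2=\Phi+2T\phi'q_0\,,
\]
and we define
\[
\mathsf G(q)=\lambda\Delta\,q_0^2+\frac P\lambda\,q_1^2+q_2^2\,.
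\]

First we compute the kinetic energy, dropping the subscripts $t$. Insert $\beta$ and \eqref{solve} in \eqref{K2}, integrate $-2r^4by'$ by parts and eliminate $h'$. This gives
\[
r^4\K\simeq r^4\Big(h^2+2Thy+\Phi^2+\frac P\lambda\,(\epsilon^2-4h\epsilon)\Big)\,.
\]
Now eliminate $y$ and integrate the term in $hh'$ by parts. Since
\[
\DD^2+4T(T-K)\DD-2T'\DD+2T\DD'=\lambda\Delta+4\lambda P+4T^2\phi'^2\,,
\]
we obtain, with the subscripts restored, $r^4\K\simeq r^4\,\mathsf G(q_t)$.

For the potential energy, we use \eqref{split} with $\xi=y$, which is allowed by \eqref{mult}. With $m=-Ty-h+2P\epsilon/\lambda$, we have
\[
\psi=\Phi\,,\qquad\bar b=h+Hy\,,\qquad\bar a=y'+2Hy+m\,,\qquad\tau_1=m-2h+\epsilon\,,
\]
and
\[
\mathcal S=-(\bar b'-H\bar a)^2+\kappa^2(\bar a-y')^2+\kappa^2\lambda y^2-\Delta\,\bar a\bar b+4\kappa^2\,\bar b\,y'\,.
\]
The derivative $y'$ occurs only in $(4\kappa^2-\Delta)(h+Hy)y'$, which we integrate by parts. Then $\U$ becomes a quadratic form in $(q,q')$. To find its part which is quadratic in $q'$, we drop the undifferentiated $h,\Phi,\epsilon$ and put $h'=\DD y/2$, $y=2q_0'$. The contribution of $\mathcal S$ is $y^2$ times
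\begin{multline*}
-\Big(\frac\Delta2+VT-2\kappa^2\Big)^2+\kappa^2(2H-T)^2+\kappa^2\lambda-\Delta H(2H-T)\\
-\frac12\,(4\kappa^2-\Delta)(\DD+\varrho^2)+\Delta H^2=\frac{\lambda\Delta}4-DT^2\,.
\end{multline*}
The contribution of $\mathcal M$ is
\[
(\Phi'+T\phi'y)^2+DT^2y^2+\frac P\lambda\,(\epsilon'-\lambda y)^2\,.
\]
The sum is $\mathsf G(q')$. Hence the variations with respect to $q$ give $q_{tt}+Lq=0$, where $L$ is the operator associated with $\int\U\,dz$ for the norm $\|q\|^2=\int\mathsf G(q)\,r^4dz$, and its principal part is $-r^{-4}\partial_z^2$, that is, $-\partial_{r_*}^2$.

\medskip\noindent\underline{Case $\ell=1$:} Here $\Delta=0$, and the form \eqref{RW} is preserved by the vector fields
\[
\chi\nabla_{\!S}Y-\varrho^{-2}\chi'\,Y\partial_z+r^2e^{-2\nu}\chi_t\,Y\partial_t\,,\qquad\chi=\chi(t,z)\,.
\]
They change $q_0$ by $-\chi/\lambda$ and leave $q_1$, $q_2$ invariant. We impose $q_0=0$, and the above computation applies with $q=(q_1,q_2)$.

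\medskip\noindent\underline{Case $\ell=0$:} Since $K>0$, we can impose $b=0$. The master variable is $q=\varphi$, which equals $\varphi-\phi'b/K$ in a general gauge. Varying $n$ and $\beta$ shows that $\mu$ is a constant. It measures the change of mass, so $\mu=0$ and $a=\phi'q/K$. Then $\K$ reduces to $q_t^2$, and the principal part of $\U$ is $q'^2$. If $q=0$, varying $a$ gives $n'+r^4\beta_t=0$, which means that $(n,\beta)$ comes from a reparametrization of time.

\medskip
Finally, consider a mode as in (S2). The passage to the gauge \eqref{RW} is local and covariant on the $(t,z)$-plane, so it preserves the smoothness at the future horizon and the decay at infinity. At fixed $t$ and as $r_*\to-\infty$, the functions $b$, $b'$, $\varphi$, $\epsilon$ and $\varrho^2a$ are therefore $O(|e^{\sigma r_*}|)$. By Appendix A, so are $\mu$, $\lambda q_0$, $q_1$ and $q_2$ if $\ell\ge1$, and $q$ if $\ell=0$. At infinity, all coefficients grow at most like powers of $r$. Hence $q\in L^2$.\qed

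\section*{Appendix C: Odd perturbations}

Stability in this sector is known \cite{GB}. We recall the argument in the form used above. Let $\ell\ge1$, and let $\Sigma$ be the gradient of $Y$ rotated by a right angle. In the Regge--Wheeler gauge, the scalar field is unperturbed, the angular differentials $d\theta^A$ are replaced by $d\theta^A+A_1\Sigma^A$ in the metric, and $G$ is perturbed by $d(A_2Y)$. Here $A_1$ and $A_2$ are one-forms on the $(t,z)$-plane. For a suitable sign of $\Sigma$, the quadratic Lagrangian on this plane is
\[
-\frac{\Lambda r^4}8\,|dA_1|^2-\frac{r^2}{2f}\,|dA_2|^2-\frac{\Lambda(\Lambda-2)\,r^2}4\,|A_1|^2-\frac\Lambda f\,|A_2-QA_1|^2\,,
\]
where $|\cdot|^2$ denotes the full Lorentzian contraction. We write it as $-\frac14\sum_ic_i|dA_i|^2-\frac12\sum_{i,j}M_{ij}\,A_i\cdot A_j$, with $c=\operatorname{diag}(c_1,c_2)>0$. The scalars $q_i=c_i\,{*dA_i}$ are gauge invariant, and the equations read $MA=\pm{*dq}$.

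If $\ell\ge2$, the matrix $M$ is positive definite. So $q$ determines $A$, and
\[
M^{-1}q_{tt}-\partial_{r_*}\big(M^{-1}\partial_{r_*}q\big)+e^{2\nu}c^{-1}q=0\,.
\]
This is $q_{tt}+Lq=0$, where $L$ has principal part $-\partial_{r_*}^2$ and is nonnegative in $L^2(M^{-1}dr_*)$.

If $\ell=1$, the equations imply that $q_1+Qq_2$ is constant. This constant measures the angular momentum, so it vanishes. Then $q_2$ solves the same equation, with $M^{-1}$ replaced by $f/4$ and $c^{-1}$ by $1/c_2+Q^2/c_1$. If $q_2=0$, the form $A_2=QA_1$ is closed, and the perturbation is generated by a rotation depending on $(t,z)$.

For a mode as in (S2), the scalars $q_i$ are smooth at the future horizon and rapidly decreasing at infinity, so they belong to $L^2$.

\end{document}
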